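\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\F{\mathbb{F}}\def\A{\mathbb{A}}\def\bP{\mathbb{P}}
\def\bH{\mathbb{H}}\def\bK{\mathbb{K}}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cV{\mathcal V}
\newcommand{\aha}{{{\rm Alg}_\ell}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\fib}{fib}
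\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}
\numberwithin{equation}{section}

\title[Leavitt path algebras of arbitrary graphs in $kk$]{Leavitt path algebras of arbitrary graphs in algebraic bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the Leavitt path algebras of all graphs, over any nonzero commutative ring $\ell$, up to isomorphism in algebraic bivariant $K$-theory $kk$. The kernel and the cokernel of $I-A_E^t$ form a complete invariant, whose range we determine. This frees the structure theorem of Corti\~nas and Montero from its hypotheses on the graph and on the ground ring. We also compute the maps in $kk$ out of an infinite direct sum of copies of $\ell$. We deduce that the universal coefficient theorem holds for all graphs and all coefficient algebras if and only if $\ell$ has positive characteristic. In characteristic zero it holds for $K$-regular coefficients, but the universal functor to $kk$ does not preserve countable direct sums.
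\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with a question raised by the classification problem for Leavitt path algebras \cite{ch}: which of these algebras can be told apart by a homology theory? Let $\ell\ne0$ be a commutative unital ring, $\aha$ the category of not necessarily unital $\ell$-algebras, and $L(E)$ the Leavitt path $\ell$-algebra of a graph $E$. Fix an infinite set $S$, at least as large as the sets of vertices and edges of the graphs at hand. Let $j:\aha\to kk$ be the universal excisive, homotopy invariant and $M_S$-stable homology theory (\cite{ct}, \cite{rc}). Two algebras are indistinguishable by all theories with these properties exactly when $j$ makes them isomorphic.

Let $\reg(E)\subset E^0$ be the set of vertices that emit a finite, nonzero number of edges, and let $A_E$ be the reduced incidence matrix. Put
\begin{gather*}
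d_E=I-A_E^t:\Z^{(\reg(E))}\to\Z^{(E^0)},\qquad d_E(v)=v-\sum_{s(e)=v}r(e),\\
H_0(E)=\coker(d_E),\qquad H_1(E)=\Ker(d_E).
\end{gather*}
Write $L_n$ for the algebra of the rose with $n$ petals. The structure theorem of Corti\~nas and Montero \cite[Theorem 6.10]{cm} assumes that $E^0$ is finite, $KH_0(\ell)=\Z$ and $KH_{-1}(\ell)=0$. It says that if $H_1(E)\cong\Z^{(r)}$ and $H_0(E)\cong\Z^{(s)}\oplus\Z^{(r)}\oplus\bigoplus_i\Z/d_i$, then
\begin{equation}\label{intro:cm}
j(L(E))\cong j\Big(L_0^{(s)}\oplus L_1^{(r)}\oplus\bigoplus_iL_{d_i+1}\Big).
\end{equation}
Corti\~nas later dispensed with the hypotheses on $KH_*(\ell)$ in the following form, valid also in the Hermitian setting \cite[Section 6]{invo}. If $E$ and $F$ have finitely many vertices and equally many singular ones, then every isomorphism $H_0(E)\cong H_0(F)$ lifts to $kk$. We know of no such result for infinitely many vertices. The obstacle, noted in \cite[Remark 3.9]{cm}, is that $j$ was not known to preserve infinite direct sums. Our main theorem has no hypothesis on the graphs or on the ring.

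\begin{thm}\label{intro:main}
Let $\ell$ be a nonzero commutative ring. For arbitrary graphs $E$ and $F$,
\[
j(L(E))\cong j(L(F))\iff H_0(E)\cong H_0(F)\ \text{ and }\ H_1(E)\cong H_1(F).
\]
Every pair of abelian groups $(G_0,G_1)$ with $G_1$ free is $(H_0(E),H_1(E))$ for some row-finite graph $E$. If $E_G$ denotes a graph realizing $(G,0)$, and $\Omega_{-1}=(t-1)\ell[t,t^{-1}]$, then for every graph $E$,
\begin{equation}\label{intro:struct}
j(L(E))\cong j\big(L(E_{H_0(E)})\oplus\Omega_{-1}^{(r)}\big),\qquad r=\rk H_1(E).
\end{equation}
\end{thm}

It follows that the algebras of two countable graphs are isomorphic in $kk$ if and only if their $C^*$-algebras are $KK$-equivalent (Corollary \ref{coro:KK}); compare \cite{lift} for finite regular graphs over $\C$. We also find exactly when $L(E)$ has a decomposition \eqref{intro:cm} (Corollary \ref{coro:cyclic}).

Next we turn from objects to morphisms. Let $\Omega_1=t(t-1)\ell[t]$. We show in Theorem \ref{thm:formula} that for every algebra $R$ and every set $X$ with $\#X\le\#S$,
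\begin{equation}\label{intro:formula}
kk(\ell^{(X)},R)\cong\colim_n\prod_{x\in X}K_{-n}(\Omega_1^{\otimes n}\otimes R).
\end{equation}
When $X$ is a point this is the description of $KH_0(R)$ in \cite[Section 8]{ct}. The universal coefficient theorem (UCT) for infinite graphs thus depends on interchanging a colimit and a product. We say that \emph{the UCT holds for $R$} if for every graph $E$ and every $n\in\Z$ there is an exact sequence
\begin{multline}\label{intro:uct}
0\to\Ext^1_\Z(H_0(E),KH_{n+1}(R))\to kk_n(L(E),R)\to\\
\Hom(H_0(E),KH_n(R))\oplus\Hom(H_1(E),KH_{n+1}(R))\to0
\end{multline}
in which the map to $\Hom(H_0(E),KH_n(R))$ is restriction to the vertices. For finite $E^0$, see \cite[Corollary 7.20]{cm} and \cite[Theorem 12.2]{invo}.

\begin{thm}\label{intro:thmuct}\leavevmode
\begin{enumerate}
\item[i)] The UCT holds for $R$ if $R$ is $K_i$-regular for all $i\ll0$, and also if $R\otimes_\Z\Q=0$.
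\item[ii)] If $\ell\otimes_\Z\Q\ne0$, then $j(\ell^{(\N)})$ is not the coproduct of its summands $j(\ell)$, and the UCT fails for some commutative $R\in\aha$.
\end{enumerate}
Hence the UCT holds for every $R\in\aha$ if and only if $m\ell=0$ for some $m\ge1$.
\end{thm}

Part ii) shows that $j$ is not countably additive in characteristic zero. We do not know whether, in positive characteristic, $j$ preserves countable direct sums of arbitrary algebras.

\bigskip

The article is arranged as follows. In Section \ref{sec:matrices} we make integer matrices of any size act in $kk$, without assuming additivity. Section \ref{sec:struct} uses this action and the computation of Cohn algebras in \cite{cm} to prove Theorem \ref{intro:main}, which is independent of the later sections. Section \ref{sec:formula} contains \eqref{intro:formula} and reduces the UCT to the nilpotence of an operator $\lambda$ on the fibre of $K\to KH$. In Section \ref{sec:p} we use Artin--Schreier--Witt covers to show that $\lambda^2=0$ in characteristic $p$. In Section \ref{sec:zero} we use hypersurface singularities to show that no such bound exists in characteristic zero. Theorem \ref{intro:thmuct} is deduced in Section \ref{sec:uct}.

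\begin{nota}
Index sets $X,Y,\dots$ have cardinality at most $\#S$. We write $R^{(X)}$ for the direct sum and $R^X$ for the product of $X$ copies of $R$. The symbol $\chi_x$ denotes both the basic idempotent of $\ell^{(X)}$ at $x$ and the corresponding homomorphism $\ell\to\ell^{(X)}$. The algebra of finitely supported $X\times X$-matrices is $M_XR$, and $\iota$ denotes any corner inclusion. A functor is \emph{stable} if it inverts the maps $\iota$. The inverse suspension of $kk$ is $\Omega$, and $kk_n(A,R)=\hom_{kk}(j(A),\Omega^nj(R))$. We have $\Omega^{\pm1}j(R)\cong j(\Omega_{\pm1}\otimes R)$ and $kk_n(\ell,R)=KH_n(R)$ (\cite[Theorem 8.2.1]{ct}, \cite[Theorem 5.2.20]{rc}). A ring $R$ is \emph{$K_i$-regular} if $K_i(R)=K_i(R[t_1,\dots,t_s])$ for all $s$. Results of \cite{cm} are numbered as in the arXiv version.
\end{nota}

\section{Integer matrices and \texorpdfstring{$kk$}{kk}}\label{sec:matrices}

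We identify $K_0(R)^X$ with $\Hom(\Z^{(X)},K_0(R))$, and put
\[
e_X=([\chi_x])_{x\in X}\in K_0(\ell^{(X)})^X.
\]
Any family $p=(p_x)_{x\in X}$ of idempotents of $M_\infty R$ defines a homomorphism
\[
\phi_p:\ell^{(X)}\to M_XM_\infty R,\qquad \phi_p(\chi_x)=\epsilon_{x,x}\otimes p_x.
\]
In this section $R^+=\ell\oplus R$ is the unitalization.

\begin{lem}\label{lem:unique}
Let $G$ be a split exact and stable functor from $\aha$ to abelian groups. A natural homomorphism $K_0(-)^X\to G$ is determined by its value at $e_X$.
\end{lem}
\begin{proof}
We have $K_0(\phi_p)e_X=K_0(\iota)([p_x])_x$. Since $G$ is stable, the value at $e_X$ determines that at $([p_x])_x$. If $R$ is unital, each element of $K_0(R)^X$ is a difference of two such families. For general $R$, use that $G(R)\to G(R^+)$ is injective.
\end{proof}

\begin{prop}\label{prop:theta}
There is a natural homomorphism $\theta:K_0(R)^X\to kk(\ell^{(X)},R)$ with $\theta(e_X)=\id$. In particular, every algebra homomorphism $\phi:\ell^{(X)}\to R$ satisfies
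\begin{equation}\label{jphi}
j(\phi)=\theta(K_0(\phi)e_X).
\end{equation}
\end{prop}
\begin{proof}
For a family of idempotents $p$, put $\theta'(p)=j(\iota)^{-1}j(\phi_p)$. Suppose that $p_x$ and $q_x$ are Murray--von Neumann equivalent for each $x$. They are then conjugate in $\mathrm{GL}(R^+)$, and by Whitehead's lemma $q_x=u_xp_xu_x^{-1}$ for a product $u_x$ of elementary matrices. Multiplying the off-diagonal entry of each factor by $t$ gives $u_x(t)\in\mathrm{GL}(R^+[t])$ with $u_x(0)=1$ and $u_x(1)=u_x$. Thus
\[
\chi_x\mapsto\epsilon_{x,x}\otimes u_x(t)p_xu_x(t)^{-1}
\]
is a single elementary homotopy from $\phi_p$ to $\phi_q$. No bound on the sizes or on the degrees of the $u_x(t)$ is needed, because the elements of $\ell^{(X)}$ have finite support.

If $p_x\perp q_x$ for all $x$, then $\phi_{p+q}$ is the orthogonal sum of $\phi_p$ and $\phi_q$. Hence $\theta'$ is a natural monoid homomorphism $\cV(R)^X\to kk(\ell^{(X)},R)$, where $\cV(R)$ is the monoid of classes of idempotent matrices. Group completion of abelian monoids commutes with products. So for unital $R$ the map $\theta'$ extends to $K_0(R)^X$. Apply this to $R^+$ and to $\ell$, and take the kernels of the maps induced by $R^+\to\ell$. By split exactness this defines $\theta$ for all $R$, and naturality for $R\to R^+$ shows that $\theta(([p_x])_x)=\theta'(p)$.

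Finally $\chi_x\mapsto\epsilon_{x,x}\otimes\chi_x$ is homotopic to a corner inclusion, by a rotation in each summand \cite[Lemma 3.10]{cm}. Thus $\theta(e_X)=\id$.
\end{proof}

For a group homomorphism $M:\Z^{(X)}\to\Z^{(Y)}$, set
\[
\Phi(M)=\theta(e_YM)\in kk(\ell^{(X)},\ell^{(Y)}).
\]

\begin{coro}\label{coro:Phi}
The assignments $\Z^{(X)}\mapsto j(\ell^{(X)})$ and $M\mapsto\Phi(M)$ define an additive functor, and
\begin{equation}\label{entries}
\Phi(M)j(\chi_x)=\sum_yM_{y,x}\,j(\chi_y).
\end{equation}
\end{coro}
\begin{proof}
Clearly $\Phi$ is additive and preserves identities. The maps $\alpha\mapsto\theta(\alpha)\Phi(M)$ and $\alpha\mapsto\theta(\alpha M)$ are natural homomorphisms $K_0(R)^Y\to kk(\ell^{(X)},R)$ which agree at $e_Y$. They are equal by Lemma \ref{lem:unique}. For $M':\Z^{(Y)}\to\Z^{(Z)}$, taking $\alpha=e_ZM'$ gives $\Phi(M')\Phi(M)=\Phi(M'M)$. By \eqref{jphi}, $\Phi$ sends the inclusion of the $x$-th summand to $j(\chi_x)$, whence \eqref{entries}.
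\end{proof}

\begin{lem}\label{lem:cones}
If $M:\Z^{(X_1)}\to\Z^{(X_0)}$ and $M':\Z^{(Y_1)}\to\Z^{(Y_0)}$ have isomorphic kernels and isomorphic cokernels, then $\Phi(M)$ and $\Phi(M')$ have isomorphic cones.
\end{lem}
\begin{proof}
Complexes of free abelian groups with isomorphic homology are homotopy equivalent. Choose a homotopy equivalence $(a_1,a_0)$ between the two-term complexes $M$ and $M'$, and complete $(\Phi(a_1),\Phi(a_0))$ to a map of triangles, with third component $\xi$. For $Z\in kk$ and $n\in\Z$ the functor $kk_n(Z,\Phi(-))$ is additive, so it preserves chain homotopy equivalences. Hence $(a_1,a_0)$ identifies the kernel and the cokernel of $kk_n(Z,\Phi(M))$ with those of $kk_n(Z,\Phi(M'))$. By the five lemma $kk(Z,\xi)$ is bijective for all $Z$. Thus $\xi$ is an isomorphism.
\end{proof}

\section{A structure theorem for arbitrary graphs}\label{sec:struct}

A triangle of the following shape is constructed in \cite[Proposition 5.2]{cm}, where the restriction of its first map to each summand is computed. We can now identify that map itself.

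\begin{prop}\label{prop:tri}
For every graph $E$ there is a distinguished triangle
\begin{equation}\label{tri}
j(\ell^{(\reg(E))})\xrightarrow{\ \Phi(d_E)\ }j(\ell^{(E^0)})\lra j(L(E))
\end{equation}
whose second map is induced by $\chi_v\mapsto v$.
\end{prop}
\begin{proof}
Let $C(E)$ be the Cohn algebra. For $v\in\reg(E)$ let $q_v=v-\sum_{s(e)=v}ee^*$, and let $\cK(E)$ be the ideal that these idempotents generate. We use the following facts, which hold for all $E$ and $\ell$ (\cite[Theorem 4.2 and the proof of Proposition 5.2]{cm}). The sequence $\cK(E)\overset{\inc}{\lra}C(E)\to L(E)$ is a linearly split extension, and $j$ inverts both of the homomorphisms
\[
\varphi:\ell^{(E^0)}\to C(E),\ \ \chi_v\mapsto v,\qquad q:\ell^{(\reg(E))}\to\cK(E),\ \ \chi_v\mapsto q_v.
\]
In $K_0(C(E))$ we have $[q_v]=[v]-\sum_{s(e)=v}[r(e)]$. So by \eqref{jphi} and the naturality of $\theta$,
\[
j(\inc)j(q)=\theta(K_0(\varphi)e_{E^0}d_E)=j(\varphi)\Phi(d_E).
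\]
Thus the triangle of the extension is isomorphic to one of the form \eqref{tri}.
\end{proof}

\begin{prop}\label{prop:recover}
There are functors $h_0,h_1$ from $kk$ to abelian groups such that $h_i(j(L(E)))\cong H_i(E)$ for every graph $E$.
\end{prop}
\begin{proof}
Since $\ell\ne0$, it has a residue field $k$. By the universal property, $-\otimes k$ induces a triangulated functor $Z\mapsto Z_k$ from $kk$ to the corresponding category $kk^k$ for $k$-algebras. Put $KH_n(Z_k)=kk^k_n(k,Z_k)$ and
\[
h_0(Z)=KH_0(Z_k),\qquad h_1(Z)=\coker\big(KH_0(Z_k)\otimes_\Z KH_1(k)\to KH_1(Z_k)\big).
\]
The last map is composition in $kk^k$, so it is natural in $Z$.

Let $Z=j(L(E))$. The functor $KH_n$ preserves direct sums, and by \eqref{entries} the map $\Phi(d_E)_k$ induces $d_E\otimes_\Z KH_n(k)$. Since $KH_{-1}(k)=0$ and $KH_0(k)=\Z$, the triangle \eqref{tri} gives $h_0(Z)=H_0(E)$ and an exact sequence
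\[
KH_1(k)^{(E^0)}\to KH_1(Z_k)\to H_1(E)\to0.
\]
The image of the first map is generated by the composites of the classes of vertices with elements of $KH_1(k)$. The classes of vertices generate $KH_0(Z_k)$, so the cokernel of that map is $h_1(Z)$.
\end{proof}

\begin{lem}\label{lem:range}
Let $G_0$ and $G_1$ be abelian groups, with $G_1$ free. There is a row-finite graph $E$ with $H_i(E)\cong G_i$ for $i=0,1$, having at most $\#(G_0\sqcup G_1\sqcup\N)$ vertices and edges.
\end{lem}
\begin{proof}
Choose $M:\Z^{(Y)}\to\Z^{(X)}$ with cokernel $G_0$ and kernel $G_1$, where $X$ and $Y$ satisfy the cardinality bound. Let $M^{+}$ and $M^-$ be its positive and negative parts, so that $M=M^+-M^-$. The graph $E$ has vertices $x$, $x'$ and $(y,i)$ for $x\in X$, $y\in Y$ and $i\ge0$, and the following edges.
\begin{itemize}
\item Each $x$ is a sink. Each $x'$ emits two loops and one edge to $x$.
\item Each $(y,i+1)$ emits one loop and one edge to $(y,i)$.
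\item Each $(y,0)$ emits one loop and, for every $x\in X$, $M^+_{x,y}$ edges to $x$ and $M^-_{x,y}$ edges to $x'$.
\end{itemize}
Then $E$ is row-finite, and
\[
d_E(x')=-x'-x,\quad d_E(y,i+1)=-(y,i),\quad d_E(y,0)=-\sum_x(M^+_{x,y}x+M^-_{x,y}x').
\]
The map $d_E$ is injective on the span of the $x'$ and the $(y,i+1)$. This span and its image form an acyclic subcomplex, and the quotient complex is $-M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
The implication from left to right is Proposition \ref{prop:recover}. The converse follows from Proposition \ref{prop:tri} and Lemma \ref{lem:cones}. The range of the invariant is given by Lemma \ref{lem:range}. Finally, $d_E$ has the same kernel and cokernel as the direct sum of $d_{E_{H_0(E)}}$ and $\Z^{(r)}\to0$. Applying $\Phi$ to this sum and taking the cone gives $j(L(E_{H_0(E)}))\oplus\Omega^{-1}j(\ell^{(r)})$, so Lemma \ref{lem:cones} yields \eqref{intro:struct}.
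\end{proof}

\begin{coro}\label{coro:cyclic}
The algebra $L(E)$ is isomorphic in $kk$ to a direct sum of algebras $L_n$ if and only if $H_0(E)$ is a direct sum of cyclic groups and $\rk H_1(E)\le\rk H_0(E)$. In that case \eqref{intro:cm} holds, where $r$, $s$ and the family $(d_i)$ may be infinite.
\end{coro}
\begin{proof}
A direct sum of algebras $L_n$ is the Leavitt path algebra of a disjoint union of roses. The pair $(H_0,H_1)$ takes disjoint unions to direct sums. Its value on the rose with $n$ petals is $(\Z,0)$ if $n=0$ or $\infty$, $(\Z,\Z)$ if $n=1$, and $(\Z/(n-1),0)$ otherwise. Now apply Theorem \ref{intro:main}.
\end{proof}

\begin{coro}\label{coro:KK}
For countable graphs $E$ and $F$, we have $j(L(E))\cong j(L(F))$ if and only if $C^*(E)$ and $C^*(F)$ are $KK$-equivalent.
\end{coro}
\begin{proof}
We have $K_i^{\rm top}(C^*(E))\cong H_i(E)$ for $i=0,1$ \cite[Theorem 3.1]{dt}. Graph $C^*$-algebras satisfy the universal coefficient theorem of Rosenberg and Schochet \cite[Section 8]{kat}, so these two groups determine the $KK$-equivalence class \cite[Section 7]{rs}.
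\end{proof}

\section{Maps out of an infinite direct sum}\label{sec:formula}

We shall use the following form of the universal property of $kk$. Every half exact, additive, homotopy invariant and stable functor from $\aha$ to an abelian category extends uniquely to a homological functor on $kk$. This is \cite[Theorem 6.6.6]{ct}. It is written there for countable $S$, and its proof does not depend on the cardinality of $S$. Applied to the category of arrows of abelian groups, it shows that a natural transformation between two such functors is also natural for morphisms in $kk$.

In what follows, fibres, cofibres and colimits of spectra are homotopical, and $[1]$ is the suspension. Let $\cG$ be a functor from the polynomial rings $A=\Z[t_1,\dots,t_s]$ to spectra. We abbreviate $\pi_q\cG=\pi_q\cG(\Z)$, and define
\[
N\cG(A)=\fib\big(\ev_0:\cG(A[t])\to\cG(A)\big),\qquad T\cG=\cofib(\ev_1:N\cG\to\cG).
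\]
Let $\lambda:\cG\to T\cG$ be the canonical map; we also write $\lambda:T^n\cG\to T(T^n\cG)$ for the canonical map of $T^n\cG$. Equivalently,
\begin{equation}\label{T}
T\cG(A)=\cofib\big((\ev_0,\ev_1):\cG(A[t])\to\cG(A)\times\cG(A)\big),
\end{equation}
and a pair $(a_0,a_1)\in\pi_*\cG\times\pi_*\cG$ maps to $\lambda(a_1-a_0)\in\pi_*T\cG$. The operations $N$ and $T$ commute with each other and with colimits. They preserve the property that $\pi_i\cG(A)=0$ for all $A$ and all $i\le c$.

For a ring $R$ with unitalization $\tilde R=\Z\oplus R$, consider the nonconnective $K$-theory spectra
\[
K_R(A)=\fib\big(K(\tilde R\otimes_\Z A)\to K(A)\big).
\]
If $R$ is unital, this is $K(R\otimes_\Z A)$. Define $KH_R$ in the same way, and put $\cF_R=\fib(K_R\to KH_R)$. By definition, $KH_R(A)$ is the realization of $K_R(A[\Delta^\bullet])$. Its skeletal filtration \cite[Section 1]{kh} gives
\begin{equation}\label{skeleta}
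\cF_R=\colim_s\cF_R^s,\qquad\cF^0_R=0,\qquad\cF_R^s/\cF_R^{s-1}\simeq N^sK_R[s-1].
\end{equation}

\begin{lem}\label{lem:lambda}\leavevmode
\begin{enumerate}
\item[i)] $\lambda\ev_0=\lambda\ev_1$ on $\pi_*\cG(\Z[t])$.
\item[ii)] Let $\cG'(A)$ be the fibre of the map $\cG(A[t_1,\dots,t_r])\to\cG(A)$ given by evaluation at $0$. Then $\lambda=0$ on $\pi_*\cG'$.
\item[iii)] $\lambda^s=0$ on $\pi_*T^n\cF^s_R$. Consequently $\colim_n\pi_qT^nK_R=KH_q(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part i) follows from \eqref{T}. The substitution $t_i\mapsto tt_i$ induces a map $\mu:\pi_*\cG'\to\pi_*\cG'(\Z[t])$ with $\ev_0\mu=0$ and $\ev_1\mu=\id$, so i) implies ii). By ii), $\lambda$ vanishes on $\pi_*T^nN^sK_R$ for all $n\ge 0$ and $s\ge1$. Induction on $s$ in \eqref{skeleta} gives the first assertion of iii). Hence $\colim_n\pi_*T^n\cF_R=0$. This gives the second, since $\lambda:KH_R\to TKH_R$ is an equivalence.
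\end{proof}

Let $\Sigma$ be Karoubi's suspension of $\Z$, and let $\Lambda=t(t-1)\Z[t]$ and $B=\Sigma\otimes_\Z\Lambda$. We denote tensor products with these rings by juxtaposition. Thus
\[
K_0(B^nR)=K_{-n}(\Lambda^nR).
\]
In $kk$ we have $j(\Sigma R)\cong\Omega^{-1}j(R)$ and $j(BR)\cong j(R)$ \cite[Section 6]{ct}.

\begin{lem}\label{lem:B}
There are natural isomorphisms $\pi_0T^nK_R\cong K_0(B^nR)$ under which $\lambda$ is multiplication by an element $b\in K_0(B)$. For $R\in\aha$, this element induces an isomorphism $b_R\in kk(R,BR)$. Moreover $\pi_0T^nK_{\Sigma R}\cong\pi_{-1}T^nK_R$, compatibly with $\lambda$.
\end{lem}
\begin{proof}
Call a map of spectra $1$-connected if it is bijective on $\pi_i$ for $i\le0$ and onto on $\pi_1$. If $I$ is an ideal of a unital ring $C$, then the map of relative spectra $K(\tilde I,I)\to K(C,I)$ is $1$-connected, and $K(\Sigma C)\simeq K(C)[1]$ \cite[Chapters III and IV]{kbook}. Applying this to the ideals $\Sigma R\subset\Sigma\tilde R$ and $\Lambda R\subset\tilde R[t]$ and using \eqref{T}, we get natural $1$-connected maps
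\[
K_{\Sigma R}\to K_R[1],\qquad K_{\Lambda R}[1]\to TK_R.
\]
The operation $T$ preserves $1$-connected maps, so the first map gives the last assertion of the lemma. Together they give a $1$-connected map $K_{BR}\to TK_R$, and thus isomorphisms $\pi_0T^nK_{BR}\cong\pi_0T^{n+1}K_R$ which commute with $\lambda$. By iteration $\pi_0T^nK_R\cong K_0(B^nR)$, and $\lambda$ becomes the value at $B^nR$ of the natural map
\[
\beta:K_0(R)\overset{\lambda}{\lra}\pi_0TK_R\cong K_0(BR).
\]
By Lemma \ref{lem:unique}, applied over $\Z$ with $X$ a point, $\beta$ is multiplication by $b=\beta[1]\in K_0(B)$.

The same construction for $KH$ gives an isomorphism $KH_0(\Z)\to KH_0(B)$ compatible with $\beta$. So $b$ generates $kk^\Z(\Z,B)$. Since $B\cong\Z$ in $kk^\Z$ and $kk^\Z(\Z,\Z)=\Z$, it follows that $b$ is an isomorphism in $kk^\Z$. Its image $b_R$ under the functor $kk^\Z\to kk$ induced by $-\otimes_\Z R$ is therefore an isomorphism.
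\end{proof}

\begin{thm}\label{thm:formula}
Let $\bK_X(R)=\colim_nK_0(B^nR)^X$. There is a natural isomorphism
\[
\Psi:kk(\ell^{(X)},R)\to\bK_X(R),\qquad\Psi(\xi)=\bK_X(\xi)[e_X].
\]
\end{thm}
\begin{proof}
The functor $\bK_X$ is half exact, split exact and stable, because $K_0$ is. It is homotopy invariant by Lemma \ref{lem:lambda} i), since the two evaluation maps $K_{R[t]}(A)\to K_R(A)$ factor through $K_R(A[t])$. Thus it extends to $kk$, and $\Psi$ is defined.

Write $b=[p]-[p']$, with idempotents $p,p'\in M_r\tilde B$. After composition with the inclusion $BR\to M_r\tilde B\otimes_\Z R$, both $\beta$ and $b_R$ become the difference of the maps induced by the homomorphisms $a\mapsto p\otimes a$ and $a\mapsto p'\otimes a$. That inclusion is a split monomorphism in $kk$, so the naturality of $\theta$ gives $\theta(\beta y)=b_R\theta(y)$ for $y\in K_0(R)^X$. Let $b^n_R\in kk(R,B^nR)$ be the $n$-fold iterate of $b_R$. The maps $(b_R^n)^{-1}\theta$ on $K_0(B^nR)^X$ are compatible, and define
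\[
\Theta:\bK_X(R)\to kk(\ell^{(X)},R).
\]
This map is natural for algebra homomorphisms, and hence for morphisms in $kk$. Therefore $\Theta\Psi(\xi)=\xi\,\theta(e_X)=\xi$.

It remains to show that $\Theta$ is injective. By Lemma \ref{lem:unique}, $\Psi\theta$ is the canonical map $K_0(-)^X\to\bK_X$. Let $y\in K_0(B^nR)^X$ represent an element of $\Ker\Theta$. Then $\theta(y)=0$ in $kk(\ell^{(X)},B^nR)$, so the class $\Psi\theta(y)$ of $y$ in $\bK_X(B^nR)$ vanishes. This means that an iterate of $\beta$ kills $y$. Thus $y$ also represents zero in $\bK_X(R)$.
\end{proof}

Consider the restriction maps
\begin{equation}\label{rho}
\rho_q:kk_q(\ell^{(X)},R)\to KH_q(R)^X,\qquad\rho_q(\xi)=(\xi\, j(\chi_x))_x.
\end{equation}
Put $Q_q(R)=\colim_n(\pi_qT^n\cF_R)^X$. Products and filtered colimits of abelian groups are exact, so we have a long exact sequence
\begin{equation}\label{seq:Q}
\cdots\to Q_q(R)\to\colim_n(\pi_qT^nK_R)^X\overset{\kappa_q}{\lra}KH_q(R)^X\to Q_{q-1}(R)\to\cdots
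\end{equation}

\begin{coro}\label{coro:rho}
For $q=0,-1$, the map $\rho_q$ is bijective if and only if $\kappa_q$ is.
\end{coro}
\begin{proof}
The transformation $\kappa_0:\bK_X\to KH_0(-)^X$ is natural for morphisms in $kk$, so $\kappa_0\Psi=\rho_0$. For $q=-1$, apply this to $\Sigma R$ and use the last assertion of Lemma \ref{lem:B}.
\end{proof}

\section{A uniform bound in positive characteristic}\label{sec:p}

The next theorem was suggested by the relation between the fibre of $K\to KH$ and topological cyclic homology (\cite{lt}, \cite{efi}), since the latter vanishes below degree $-1$ on $\F_p$-algebras. The proof does not use that relation.

\begin{thm}\label{thm:p}
Let $R$ be a unital $\F_p$-algebra. Then $\lambda^2=0$ on $\pi_*T^n\cF_R$ for all $n\ge0$.
\end{thm}

We need the following results of Almkvist and Stienstra; see \cite[Section 3]{wmod}. For a commutative ring $A$, let $\End_0(A)$ be the Grothendieck ring of endomorphisms of finitely generated projective $A$-modules, modulo the classes of zero endomorphisms. The characteristic polynomial $c(P,\alpha)=\det(1-t\alpha)$ is a ring homomorphism from $\End_0(A)$ to the big Witt vectors $1+tA[[t]]$. Its image contains $1+tA[t]$. Let $I_m(A)$ be the ideal of those $w$ with $c(w)\equiv1\bmod t^m$. For a unital $A$-algebra $C$ and $q\ge1$, the tensor product of endomorphisms makes $NK_q(C)=\Nil_{q-1}(C)$ into an $\End_0(A)$-module, and each element of this module is killed by some $I_m(A)$.

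The following lemma is a version, with noncommutative coefficients, of van der Kallen's descent theorem \cite{vdk}.

\begin{lem}\label{lem:descent}
Let $R$ be a unital $\F_p$-algebra and $f:A\to A'$ a Galois extension of commutative $\F_p$-algebras with finite group $\Gamma$. Then $NK_*(R)$ is $p$-primary torsion, and
\[
NK(R\otimes_\Z A)\to NK(R\otimes_\Z A')^{h\Gamma}
\]
is an equivalence.
\end{lem}
\begin{proof}
Put $M=NK_q(R\otimes_\Z A)$ and $M'=NK_q(R\otimes_\Z A')$. By the homotopy fixed point spectral sequence, the second assertion follows if for all $q$ we have $f^*:M\cong(M')^\Gamma$ and $H^i(\Gamma,M')=0$ for $i>0$. Replacing $R$ by an iterated suspension, we may assume $q\ge1$ in both assertions. The first holds because $c(p^r)=1-t^{p^r}$, so that $p^r\in I_{p^r}(\F_p)$.

Restriction of scalars gives maps $f_*$ on $\End_0$ and on $\Nil_*$. They satisfy the projection formula, and $f^*f_*=\sum_{g\in\Gamma}g$ because $A'\otimes_AA'=\prod_\Gamma A'$. Moreover $c(f_*w)$ is the norm of $c(w)$. The norm of $1+at^i$ is $1+\mathrm{tr}(a)t^i$ modulo $t^{i+1}$, and the trace $A'\to A$ is onto. By successive approximation, for each $m$ we find $w\in\End_0(A')$ with $c(f_*w)\equiv1-t\bmod t^m$. That is,
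\[
f_*w\equiv1\bmod I_m(A),\qquad\text{and hence}\qquad\sum_{g\in\Gamma}g(w)\equiv1\bmod I_m(A').
\]
Let $M_m\subset M$ and $M'_m\subset M'$ be the submodules killed by $I_m(A)$ and $I_m(A')$. If $x\in M_m$, then $f_*(wf^*x)=x$. If $x\in(M'_m)^\Gamma$, then $f^*f_*(wx)=x$. Since $M=\bigcup_mM_m$ and $M'=\bigcup_mM'_m$, the map $f^*:M\to(M')^\Gamma$ is bijective. Finally the identity of $M'_m$ is the norm $\sum_ggwg^{-1}$ of multiplication by $w$. Hence $M'_m$, and therefore $M'$, has no higher $\Gamma$-cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By \eqref{skeleta}, it suffices to show that $\lambda^2=0$ on $\pi_*\cG$, where $\cG=T^n\cF^s_R$. As $R$ is an $\F_p$-algebra, we may regard $\cG$ as a contravariant functor of affine spaces over $\F_p$. Write $*$ for the point. If $Z$ is a finite set of rational points of an affine space $V$, put $\cG(V,Z)=\fib(\cG(V)\to\prod_Z\cG(*))$. Thus $T\cG(*)=\cG(\A^1,\{0,1\})[1]$.

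The functor $\cG$ is obtained by finitely many shifts, cofibres and retracts from the functors $NK_{R'}$, with $R'$ a polynomial ring over $R$. By Lemma \ref{lem:descent}, it satisfies Galois descent, and $\pi_*\cG$ is $p$-primary torsion. Moreover $\cG(*)$ is a module over $K(\F_p)$. Being $p$-local, it is a module over $K(\F_p)_{(p)}$, which is the Eilenberg--Mac Lane spectrum $H\Z_{(p)}$ by Quillen's computation \cite{q}.

Let $x\in\pi_q\cG$, and choose $r\ge 1$ with $p^rx=0$. By the above, there is a map of spectra $H(\Z/p^r)[q]\to\cG(*)$ sending $1$ to $x$. Let $W\cong\A^r$ be the scheme of $p$-typical Witt vectors of length $r$. The Artin--Schreier--Witt map $\wp=\mathrm{Frob}-\id:W\to W$ is Galois. Its group is $\Gamma=W(\F_p)=\Z/p^r$, acting by translations, and $\wp^{-1}(0)=\Gamma$. Galois descent, together with $\cG(*)\simeq(\prod_\Gamma\cG(*))^{h\Gamma}$, gives
\begin{equation}\label{wp}
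\wp^*:\cG(W,0)\overset{\sim}{\lra}\cG(W,\Gamma)^{h\Gamma}.
\end{equation}

Let $C=\fib(\cG(*)\to\prod_\Gamma\cG(*))$. Pullback along $W\to*$ is a $\Gamma$-equivariant map $C\to\cG(W,\Gamma)$. The group $\pi_{q-1}C$ consists of the functions $\Gamma\to\pi_q\cG$ modulo the constant ones. Let $a$ be the class of the function $g\mapsto gx$, where $g\in\Z/p^r$ acts as a scalar. We claim that $a$ lifts to $\pi_{q-1}(C^{h\Gamma})$. Since $C$ is a functor of the spectrum $\cG(*)$, it suffices to check this when that spectrum is $H(\Z/p^r)[q]$ and $x=1$. Then $C$ has homotopy only in degree $q-1$, so $\pi_{q-1}(C^{h\Gamma})=(\pi_{q-1}C)^\Gamma$. The class $a$ is invariant, because a translation changes the function $g\mapsto g$ by a constant. This proves the claim.

By the claim and \eqref{wp}, there is $y\in\pi_{q-1}\cG(W,0)$ such that $\wp^*y$ is the image of $a$ in $\pi_{q-1}\cG(W,\Gamma)$. Consider the path $\gamma:\A^1\to W$, $\gamma(t)=(t,0,\dots,0)$, which joins $0\in\Gamma$ to $1\in\Gamma$. By \eqref{T}, in $\pi_{q-1}\cG(\A^1,\{0,1\})=\pi_qT\cG$ we have
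\[
(\wp\gamma)^*y=\lambda(a(1)-a(0))=\lambda x.
\]
Now $(\wp\gamma)^*$ comes from a natural transformation $\cG'[1]\to T\cG$, where $\cG'(V)=\fib(\cG(V\times W)\to\cG(V\times0))$. It therefore commutes with $\lambda$. By Lemma \ref{lem:lambda} ii), $\lambda y=0$. Thus $\lambda^2x=0$.
\end{proof}

\begin{coro}\label{coro:p}
Let $R$ be a ring with $R\otimes_\Z\Q=0$, and let $n\ge2$. Then $K_0(B^nR)\to KH_0(R)$ is onto, and its kernel maps to zero in $K_0(B^{n+2}R)$.
\end{coro}
\begin{proof}
Suppose first that $R$ is a unital $\F_p$-algebra. In the exact sequence
\[
\pi_0T^n\cF_R\to K_0(B^nR)\to KH_0(R)\to\pi_{-1}T^n\cF_R
\]
the last map factors through $\lambda^n$, so both assertions follow from Theorem \ref{thm:p}.

The statement concerns only the inductive system $(K_0(B^nR))_n$ and its colimit. It passes to direct summands of that system, so by unitalization it holds for all $\F_p$-algebras. The system is insensitive to nilpotent ideals, and commutes with finite sums and filtered colimits of rings. A ring killed by a positive integer is a finite sum of nilpotent extensions of $\F_p$-algebras, for various $p$. Any $R$ with $R\otimes_\Z\Q=0$ is a filtered union of such rings.
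\end{proof}

\section{A counterexample in characteristic zero}\label{sec:zero}

\begin{thm}\label{thm:zero}
Let $k$ be a field of characteristic zero and $n\ge1$. There is a finitely generated commutative unital $k$-algebra $R_n$ such that $\lambda^n\ne0$ on $\pi_{-1}\cF_{R_n}$.
\end{thm}

Put $m=2n+1$ and $d=2m+2$, and consider the forms
\[
f=x_0^d+\dots+x_{m+1}^d,\qquad g=(x_0+\dots+x_{m+1})^{d+1}.
\]
The tangent cone at the origin of the hypersurface $\{f=g\}\subset\A^{m+2}_\Q$ is the cone over the smooth Fermat variety $D=\{f=0\}\subset\bP^{m+1}$. Hence the origin has an affine neighbourhood $V$ in the hypersurface whose blow-up $\pi:Y\to V$ at the origin is smooth, with exceptional divisor $D$. We shall take $R_n=\cO(V)\otimes_\Q k$.

In this section $\Omega^\bullet$ is the de Rham complex over $\Q$, and $\Omega^{\le i}=\Omega^\bullet/\Omega^{>i}$. Let
\[
\cD^\bullet=\Ker(\Omega^\bullet_Y\to\Omega^\bullet_D).
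\]

\begin{lem}\label{lem:hodge}
The projection $\bH^m(Y,\cD^{\le n})\to H^m(Y,\cD^0)$ is nonzero.
\end{lem}
\begin{proof}
We may extend scalars to $\C$. Let $Y'$ be the inverse image in $Y(\C)$ of a small open ball around the origin, so that $Y'$ deformation retracts onto $D$, and let $U=Y'\setminus D$. For $q\ge1$ the coherent sheaves $R^q\pi_*\cD^i$ are supported at the origin. By GAGA and Cartan's Theorem B, $H^q(Y,\cD^i)\otimes_\Q\C$ is then the analytic cohomology $H^q(Y',\cD^i)$. Since $m-n\ge2$, the same holds for $\bH^m(-,\cD^{\le n})$. So we may work with holomorphic forms on $Y'$.

Let $dx=dx_0\wedge\dots\wedge dx_{m+1}$, and let $\omega$ be the Poincar\'e residue of $dx/(f-g)$. It is a holomorphic form of top degree $m+1$ on $U$. Let $\eta\in H^m(D,\C)$ be the residue along $D$ of its cohomology class. We first compute $\eta$.

In the blow-up of the ball, $Y'$ and the exceptional divisor $\bP^{m+1}$ meet transversally along $D$. Hence, up to sign, $\eta$ is also obtained by taking the residue of the class of $dx/(f-g)$ first along $\bP^{m+1}$ and then along $D$. The first of these residues is a class on $\bP^{m+1}\setminus D$. Its value on a cycle is, up to a fixed nonzero factor, the integral over the union of the circles $|x|=\varepsilon$ lying above the cycle. For small $\varepsilon$ we have $|g|<|f|$ on that union, and
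\[
\frac{dx}{f-g}=\sum_{i\ge0}\frac{g^i\,dx}{f^{i+1}}.
\]
The $i$-th term is homogeneous of degree $m+2+i-d=i-m$, so only $i=m$ contributes. Thus $\eta$ is a nonzero multiple of the residue along $D$ of $g^m\varpi/f^{m+1}$, where $\varpi$ is the contraction of $dx$ with the Euler vector field.

By Griffiths' theorem (\cite{gri}, \cite[Section 6.1]{voi}), this residue has zero $(0,m)$-component if and only if $g^m$ lies in the Jacobian ideal $(x_0^{d-1},\dots,x_{m+1}^{d-1})$ of $f$. Every monomial of degree $m(d+1)$ occurs in $g^m$, and
\[
m(d+1)=2m^2+3m\le2m^2+4m=(m+2)(d-2).
\]
So one of these monomials has all exponents at most $d-2$, and $g^m$ is not in the ideal. Therefore there is a holomorphic $m$-form $\gamma$ on $D$ with $[\gamma]\cup\eta\ne0$.

Let $\tilde\gamma\in H^m(Y',\C)$ be the class extending $[\gamma]$. Then $\tilde\gamma|_U\cup[\omega]\ne0$, since its residue is $\pm[\gamma]\cup\eta$. The wedge product with $\omega$ kills $\Omega_U^{\ge1}$, so the cup product with $[\omega]$ factors through $H^m(U,\C)\to H^m(U,\cO)$. Hence the image of $\tilde\gamma$ in $H^m(Y',\cO)$ is nonzero.

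On the other hand, the image of $\tilde\gamma$ in $\bH^m(Y',\Omega^{\le n})$ restricts to zero in $\bH^m(D,\Omega^{\le n})$, because $\gamma$ is a holomorphic form of degree $m>n$. It therefore lifts to a class in $\bH^m(Y',\cD^{\le n})$. The projection of this class to $H^m(Y',\cD^0)$ is nonzero, as its image in $H^m(Y',\cO)$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
For a polynomial ring $A$, put $A_k=A\otimes_\Z k$ and $V_A=V\times_\Q\mathrm{Spec}\,A_k$. Consider the complexes
\[
\cG_i(A)=R\Gamma\big(Y,(\cD^\bullet\otimes_\Q\Omega^\bullet_{A_k})^{\le i}\big),
\]
which we compute with a fixed finite affine cover of $Y$ and regard as spectra.

We use the following results of Corti\~nas, Haesemeyer and Weibel \cite{chw} on schemes of finite type over $k$; cyclic homology is taken over $\Q$. By \cite[Theorem 1.6]{chw} there is a natural cofibre sequence
\[
HC(V_A)\to\bH_{cdh}(V_A,HC)\to\cF_{R_n}(A).
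\]
By \cite[Proposition 2.1 and Theorem 2.2]{chw}, the middle term has $\bH_{cdh}(V_A,\Omega^{\le n})[2n]$ as a natural direct summand. The $cdh$ cohomology of $\Omega^i$ agrees with Zariski cohomology on smooth schemes, and has a Mayer--Vietoris sequence for blow-ups \cite[Corollary 2.5 and Theorem 2.7]{chw}. Thus $\cG_n(A)$ is the fibre of the split restriction of $\bH_{cdh}(V_A,\Omega^{\le n})$ to $0\times\mathrm{Spec}\,A_k$.

As $V_A$ is affine, $HC(V_A)$ has no negative homotopy, and $T$ preserves this property. Consequently $\pi_{-1}T^s(\cG_n[2n])=\pi_{-m}T^s\cG_n$ is a direct summand of $\pi_{-1}T^s\cF_{R_n}$ for all $s$, compatibly with $\lambda$. It suffices to show that $\lambda^n\ne0$ on $\pi_{-m}\cG_n$.

Let $\tau:\cG_i\to\cG_{i-1}$ be the projection. Integration in $t$ from $0$ to $1$ lowers the degree of forms by one and satisfies $d\int+\int d=\ev_1-\ev_0$. So it gives a natural homotopy between the maps
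\[
\tau\ev_0,\ \tau\ev_1:\cG_i(A[t])\to\cG_{i-1}(A).
\]
Thus $\tau=\sigma\lambda$ for a natural transformation $\sigma:T\cG_i\to\cG_{i-1}$. Define $\sigma_s:T^s\cG_n\to\cG_{n-s}$ by $\sigma_0=\id$ and $\sigma_{s+1}=\sigma\circ T\sigma_s$. The naturality of $\lambda$ gives $\sigma_n\lambda^n=\tau^n$. Finally $\pi_{-m}\cG_0=H^m(Y,\cD^0)\otimes_\Q k$, so Lemma \ref{lem:hodge} shows that $\tau^n$ is nonzero on the image of $\bH^m(Y,\cD^{\le n})$ in $\pi_{-m}\cG_n$.
\end{proof}

\section{The universal coefficient theorem}\label{sec:uct}

\begin{prop}\label{prop:additive}
Let $R\in\aha$ be $K_i$-regular for all $i\ll0$, or satisfy $R\otimes_\Z\Q=0$. Then the map $\rho_q$ of \eqref{rho} is bijective for all $q$ and all $X$.
\end{prop}
\begin{proof}
Each hypothesis passes from $R$ to $\Sigma R$ and to $\Lambda R$; for the first, use excision in nonpositive degrees. So we may assume that $q=0$. By Corollary \ref{coro:rho} we must show that $\kappa_0$ is bijective. If $R\otimes_\Z\Q=0$, this is immediate from the uniform bounds of Corollary \ref{coro:p}.

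Suppose that $R$ is $K_i$-regular for $i\le-c$, where $c\ge0$. Then $\pi_iN^sK_R(A)=0$ for all $i\le-c$, all $s\ge1$ and all $A$. By \eqref{skeleta}, $T^n(\cF_R/\cF_R^c)$ has no homotopy in degrees $\le0$. So $\pi_iT^n\cF^c_R\to\pi_iT^n\cF_R$ is onto for $i\le0$, and $\lambda^c$ kills its target by Lemma \ref{lem:lambda} iii). Hence $Q_0(R)=Q_{-1}(R)=0$, and we conclude by \eqref{seq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thmuct}]
i) Let $P$ be the image of $d_E$. It is free, so $d_E$ is isomorphic to the direct sum of $P\subset\Z^{(E^0)}$ and $H_1(E)\to0$. By Corollary \ref{coro:Phi}, the triangle \eqref{tri} splits accordingly. By Proposition \ref{prop:additive} and \eqref{entries}, there is an isomorphism of functors
\[
kk_n(\Phi(-),R)\cong\Hom(-,KH_n(R)).
\]
Apply $kk_*(-,R)$ to the two summands of the triangle. Since $P\subset\Z^{(E^0)}$ is a free resolution of $H_0(E)$, the first contributes to $kk_n(L(E),R)$ an extension of $\Hom(H_0(E),KH_n(R))$ by $\Ext^1_\Z(H_0(E),KH_{n+1}(R))$. The second contributes $\Hom(H_1(E),KH_{n+1}(R))$. This gives \eqref{intro:uct}.

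ii) Let $k$ be a residue field of $\ell\otimes_\Z\Q$. Take $X=\N$ and $R=\bigoplus_{n\ge1}R_n$, with $R_n$ as in Theorem \ref{thm:zero}. Each $R_n$ is a retract of $R$, so there are elements $z_n\in\pi_{-1}\cF_R$ with $\lambda^nz_n\ne0$. No power of $\lambda$ kills the family $(z_n)_n$, whence $Q_{-1}(R)\ne0$. By \eqref{seq:Q}, either $\kappa_0$ is not onto or $\kappa_{-1}$ is not injective. By Corollary \ref{coro:rho}, one of $\rho_0$ and $\rho_{-1}$ is not bijective. So the maps $j(\chi_x)$ do not exhibit $j(\ell^{(\N)})$ as a coproduct. Moreover $\ell^{(\N)}$ is the algebra of the graph with vertex set $\N$ and no edges, and for that graph \eqref{intro:uct} says that $\rho_n$ is bijective.
\end{proof}

We end by extending \cite[Proposition 5.10]{cm}, and the description of the invariant in \cite[Corollary 6.11 ii)]{cm}, to infinite graphs. Put $KH^1(A)=kk_{-1}(A,\ell)$. The first hypothesis below holds for every noetherian $\ell$ of finite Krull dimension \cite[Theorem B]{kst}.

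\begin{coro}
Assume that $\ell$ is $K_i$-regular for all $i\ll0$, or has positive characteristic. Let $E$ and $F$ be graphs.
\begin{enumerate}
\item[i)] An element $\xi\in kk(L(E),L(F))$ is invertible if and only if $KH_0(\xi)$ and $KH_1(\xi)$ are.
\item[ii)] Suppose further that $KH_0(\ell)=\Z$, $KH_{-1}(\ell)=0$, and that $E$ and $F$ are countable. Then $j(L(E))\cong j(L(F))$ if and only if $KH_0(L(E))\cong KH_0(L(F))$ and $KH^1(L(E))\cong KH^1(L(F))$.
\end{enumerate}
\end{coro}
\begin{proof}
i) Proposition \ref{prop:additive} applies to $R=\ell^{(Y)}$. By \eqref{tri} and the five lemma, the maps $\rho_q$ are then bijective for $R=L(E)$ and for $R=L(F)$. So if $KH_0(\xi)$ and $KH_1(\xi)$ are bijective, so is $kk_q(\ell^{(X)},\xi)$ for $q=0,1$. Using \eqref{tri} again, $kk(L(F),\xi)$ and $kk(L(E),\xi)$ are bijective. The first provides a right inverse of $\xi$, and the second shows that it is a left inverse.

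ii) By \eqref{tri} and Proposition \ref{prop:additive}, we have $KH_0(L(E))=H_0(E)$ and $KH^1(L(E))=\coker\Hom(d_E,\Z)$. Countable free abelian groups are reflexive \cite{spe}, so $\Hom(KH^1(L(E)),\Z)=\Ker(d_E)=H_1(E)$. Now apply Theorem \ref{intro:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{invo} G. Corti\~nas, \emph{Classifying Leavitt path algebras up to involution preserving homotopy}, Math. Ann. 386 (2023); arXiv:2101.05777.
\bibitem{lift} G. Corti\~nas, \emph{Lifting graph $C^*$-algebra maps to Leavitt path algebra maps}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2110.03314.
\bibitem{chw} G. Corti\~nas, C. Haesemeyer and C. Weibel, \emph{$K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. 21 (2008), 547--561.
\bibitem{ch} G. Corti\~nas and R. Hazrat, \emph{Classification conjectures for Leavitt path algebras}, arXiv:2401.04262.
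\bibitem{cm} G. Corti\~nas and D. Montero, \emph{Algebraic bivariant $K$-theory and Leavitt path algebras}, J. Noncommut. Geom. 15 (2021), 113--146; arXiv:1806.09204.
\bibitem{ct} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. 610 (2007), 71--123.
\bibitem{dt} D. Drinen and M. Tomforde, \emph{Computing $K$-theory and Ext for graph $C^*$-algebras}, Illinois J. Math. 46 (2002), 81--91.
\bibitem{efi} A. I. Efimov, \emph{Rigidity of the category of localizing motives}, preprint, 2025.
\bibitem{gri} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.
\bibitem{vdk} W. van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}, Math. Z. 191 (1986), 405--415.
\bibitem{kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004), 366--401.
\bibitem{kst} M. Kerz, F. Strunk and G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018), 523--577.
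\bibitem{lt} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.
\bibitem{q} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.
\bibitem{rc} E. Rodr\'iguez Cirone, \emph{Bivariant algebraic $K$-theory categories and a spectrum for $G$-equivariant bivariant algebraic $K$-theory}, PhD thesis, Universidad de Buenos Aires, 2017.
\bibitem{rs} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.
\bibitem{spe} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. 9 (1950), 131--140.
\bibitem{voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.
\bibitem{wmod} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981, 466--493.
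\bibitem{kh} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.
\bibitem{kbook} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
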